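\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newlist{resultparts}{enumerate}{1}
\setlist[resultparts]{label=\textup{(\roman*)},ref=(\roman*),
leftmargin=2em,topsep=3pt,itemsep=2pt,parsep=0pt}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
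\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GL}{\chi_{\mathrm{GL}}}
\newcommand{\DPR}{\chi_{\mathrm{DPR}}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A short solution to the complemented subspace problem]{A short solution to the complemented subspace problem for Banach spaces with unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Acuaviva recently proved that having an unconditional basis does not pass to complemented subspaces. We give a short proof of his theorem in its full form. For each $\rho>0$, and over either scalar field, there is a projection $P$ on a superreflexive space
\[
 X=\Bigl(\bigoplus_{j=1}^{\infty}\ell_{p_j}^{N_j}\Bigr)_2,\qquad p_j\downarrow2,
\]
such that $P$ and $I-P$ have norm less than $1+\rho$, while their ranges and the duals of their ranges have Gordon--Lewis local unconditional structure but not that of Dubinsky, Pe\l czy\'nski and Rosenthal. The building blocks are tensor powers of the mean-zero functions on three points. The main estimate is one application of H\"older's inequality for Schatten norms.
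\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For a class of Banach spaces, the \emph{complemented subspace problem} is to decide whether the class is closed, up to isomorphism, under taking ranges of bounded projections. Pe\l czy\'nski \cite{Pelczynski} raised it for $L_1$-spaces and $C(K)$-spaces. For spaces with an unconditional basis it is Problem~1.d.4 of \cite{LT}.

Plebanek and Salguero-Alarc\'on \cite{PS} found a counterexample for $C(K)$-spaces. By work of de Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST}, their space is also a counterexample for Banach lattices. It is not separable, and the problems for separable lattices and for unconditional bases were still open when the survey \cite{HT} appeared.

Acuaviva \cite{Acuaviva} settled both by separating two local properties, whose definitions are recalled in Section~\ref{sec:lust}. Banach lattices have local unconditional structure in the sense of Dubinsky, Pe\l czy\'nski and Rosenthal (DPR-lust) \cite{DPR}. Their complemented subspaces have the weaker property of Gordon and Lewis (GL-lust) \cite{GL}, and Figiel, Johnson and Tzafriri \cite{FJT} conjectured that they have the stronger one too. Our purpose is to give a much shorter proof of Acuaviva's theorem, which refutes that conjecture.

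\begin{maintheorem}\label{thm:A}
Let $\K\in\{\R,\C\}$ and $\rho>0$. There are exponents $p_j\in(2,3]$ decreasing to $2$ and positive integers $N_j$ such that the space
\[
 X_\rho=\Bigl(\bigoplus_{j=1}^{\infty}\ell_{p_j}^{N_j}(\K)\Bigr)_2
\]
is separable and superreflexive, and carries a projection $P_\rho$ with the following property. If $R$ is either $P_\rho$ or $I-P_\rho$, and $V$ is either $R(X_\rho)$ or its dual, then
\[
 \GL(V)\leq\norm R<1+\rho,\qquad \DPR(V)=\infty.
\]
\end{maintheorem}

The parameters are explicit: we take $N_j=3^{n_j}$ and $1/p_j=1/2-n_j^{-2/3}$, where $n_1$ is large and $n_{j+1}=n_j^2$. The same matrix $P_\rho$ serves over both fields. In \cite{Acuaviva} the assertion about $I-P_\rho$ is made for real scalars. The other two main results of that paper follow at once.

\begin{maintheorem}\label{thm:B}
The space $X_\rho$ has a $1$-unconditional basis, but neither $P_\rho(X_\rho)$ nor its dual has an unconditional basis. When $\K=\R$, neither of them is isomorphic to a Banach lattice.
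\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Some separable real Banach lattice is the direct sum of two closed subspaces, neither of which is isomorphic to a Banach lattice. That is, the class of separable real Banach lattices is not primary.
\end{maincorollary}

Over $\C$ the projection cannot be made contractive, by a theorem of Kalton and Wood \cite{KW}. A nonseparable version of Corollary~\ref{cor:C} was obtained earlier in \cite{AcuavivaPrimary}.

\subsection*{Idea of the proof and organisation}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:construction} contains the construction. Let $E\subseteq L_p(\Z_3^n)$ be the space of functions with mean zero in each variable, and put $\delta=1/2-1/p$. The orthogonal projection onto $E$ and its complement have $L_p$ norms close to one when $n\delta^2$ is small. The space $E$ contains explicit vectors $x_t$ with
\[
 \norm{x_t}_2=1,\qquad \norm{x_t}_p=(3/2)^{n\delta}=(27/8)^{n\delta/3}.
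\]
Suppose that $E\oplus_2W$ has a $C$-unconditional basis. A change of signs in this basis is an involution, so it cannot shrink $x_t$ by a factor greater than $C$. We apply a random change of signs and estimate the two components of the result. The component in $W$ is small if $W$ is locally close to Hilbert space (Lemma~\ref{lem:second}). The component in $E$ has average norm at most about $C(25/8)^{n\delta/3}$ (Lemma~\ref{lem:fourth} and Theorem~\ref{thm:obstruction}). As $25<27$, the constant $C$ must be large when $n\delta$ is large. Section~\ref{sec:lattices} deduces the main results, and Section~\ref{sec:geometry} shows that the examples have Schauder bases.

The design of the example is Acuaviva's. From \cite{Acuaviva} we take the use of tensor powers of a rank-two projection in the range $n\delta\to\infty$, $n\delta^2\to0$, the testing of a randomised basis expansion on product vectors, and the interpolation between second and fourth moments. The assembly of the blocks, including the alternation of projections with their complements and the treatment of the dual, also follows that paper. Our space $E$ is what its circle tensor space becomes when each circle is replaced by three equally spaced points.

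The main difference is Lemma~\ref{lem:fourth}. The fourth-moment bound in \cite[Section~3.2]{Acuaviva} rests on King's multiplicativity theorem \cite{King} and grows with the number of basis vectors. It is therefore applied only after a selection principle has reduced that number to $3\dim E$, and this step calls for a trace estimate and for upper and lower bounds on a Hilbert overlap. Our bound holds for any number of vectors, so none of these tools is needed. Working on three points removes the two discretisation arguments and the distinction between the scalar fields. Finally, Lemma~\ref{lem:hilbert} takes the place of Passer's approximate Jordan--von Neumann theorem \cite{Passer}, and interpolation takes the place of Stern's estimate for complementary projections \cite{Stern}. No result of \cite{Acuaviva} is used.

\section{Preliminaries and notation}\label{sec:prelim}

The scalar field $\K$ is $\R$ or $\C$ throughout.

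\subsection{Notation and unconditional constants}
A finite set $G$ always carries the uniform probability measure, so a rescaling identifies $L_p(G)$ with $\ell_p^{|G|}$. If $p\geq2$ and $\delta=1/2-1/p$, then
\begin{equation}\label{eq:compare}
 \norm f_2\leq\norm f_p\leq|G|^{\delta}\norm f_2\qquad(f\in L_p(G)).
\end{equation}
A basis is \emph{$C$-unconditional} if multiplying the coefficients by scalars of modulus at most one always defines an operator of norm at most $C$. For a finite-dimensional space $F$, the infimum of such constants over all bases is denoted by $u(F)$. Passing to dual bases shows that $u(F^*)=u(F)$.

\subsection{Hilbert norms}
Inner products are linear in the first variable, and $xx^*$ is the operator $f\mapsto\ip fx x$. For an operator $A$ between finite-dimensional Hilbert spaces, the Schatten norm $\norm A_{S_r}$ is the $\ell_r$ norm of its singular values. We write $S_2(H)$ for the operators on $H$ with the inner product $\tr(B^*A)$. H\"older's inequality for these norms \cite[Theorem~2.8]{Simon} gives
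\begin{equation}\label{eq:holder}
 \norm{A_1A_2A_3}_{S_2}\leq\norm{A_1}_{S_6}\norm{A_2}_{S_6}\norm{A_3}_{S_6}.
\end{equation}

For a Banach space $W$, let $h_m(W)$ be the least constant $h$ such that
\[
 \Bigl(\sum_l\Bigl\|\sum_k a_{lk}w_k\Bigr\|^2\Bigr)^{1/2}
 \leq h\Bigl(\sum_k\norm{w_k}^2\Bigr)^{1/2}
\]
for all $w_k\in W$ and all scalar matrices $a=(a_{lk})$ that have at most $m$ rows and columns and are contractions for the Euclidean norms. This is a classical way of measuring how Hilbertian a space is; compare \cite{Kwapien,Pisier}.

\begin{lemma}\label{lem:hilbert}
Let $m\geq1$.
\begin{resultparts}
\item\label{it:h-formal} The constant $h_m$ does not increase on passing to a subspace. It is the same for a space and its dual, and its value on an $\ell_2$-sum is the supremum of its values on the summands.
\item\label{it:h-Lp} If $G$ is finite, $2\leq p<\infty$ and $\delta=1/2-1/p$, then $h_m(L_p(G))\leq\min\{m,|G|\}^{\delta}$.
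\end{resultparts}
\end{lemma}

\begin{proof}
In \ref{it:h-formal}, the statements on subspaces and sums are immediate. The adjoint of $a\otimes I_W$ is $a^{\mathsf T}\otimes I_{W^*}$, which gives the statement on duals.

For \ref{it:h-Lp}, let $w=(w_k)$ be a family of at most $m$ functions, and put
\[
 \nu(w)=\Bigl(\sum_k\norm{w_k}_p^2\Bigr)^{1/2},\qquad
 s(w)=\Bigl\|\Bigl(\sum_k|w_k|^2\Bigr)^{1/2}\Bigr\|_p.
\]
The triangle inequality in $L_{p/2}$ gives $s(w)\leq\nu(w)$. In the other direction, H\"older's inequality and \eqref{eq:compare} give
\[
 \nu(w)\leq m^\delta\Bigl(\sum_k\norm{w_k}_p^p\Bigr)^{1/p}\leq m^\delta s(w),\qquad
 \nu(w)\leq|G|^\delta\Bigl(\sum_k\norm{w_k}_2^2\Bigr)^{1/2}\leq|G|^\delta s(w).
\]
A contraction $a$ does not increase $\sum_k|w_k|^2$ at any point, so $s(aw)\leq s(w)$. The result follows.
\end{proof}

\subsection{Local unconditional structure}\label{sec:lust}
Let $Z$ be a Banach space, and let $V$ range over its nonzero finite-dimensional subspaces. Define
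\begin{align*}
 \DPR(Z)&=\sup_V\ \inf\{u(F):V\subseteq F\subseteq Z,\ \dim F<\infty\},\\
 \GL(Z)&=\sup_V\ \inf\{\norm a\norm b:\ a\colon V\to U,\ b\colon U\to Z,\ bav=v\text{ for }v\in V\},
\end{align*}
where $U$ ranges over the finite-dimensional spaces with a $1$-unconditional basis. Finiteness of these constants is called \emph{DPR-lust} and \emph{GL-lust}, respectively. Both properties are preserved by isomorphisms. We use the classical fact that every real Banach lattice has DPR-lust \cite[p.~397]{FJT}.

\subsection{Probability conventions}
The symbol $\E$ denotes a uniform average over a finite set, with the variables shown as subscripts. In particular, $\eps=(\eps_i)$ denotes a finite family of independent random signs. For real or complex scalars $a_i$, expanding the fourth power gives
\begin{equation}\label{eq:khintchine}
 \E_\eps\Bigl|\sum_i\eps_ia_i\Bigr|^4\leq3\Bigl(\sum_i|a_i|^2\Bigr)^2.
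\end{equation}

\section{Construction of the examples}\label{sec:construction}

\subsection{Three-point tensors}\label{sec:tensors}
Let $Qf=f-\E f$ be the orthogonal projection of $L_2(\Z_3)$ onto the functions of mean zero. Put $G_n=\Z_3^n$ and $Q_n=Q^{\otimes n}$. The range $H_n\subseteq L_2(G_n)$ of $Q_n$ is a Hilbert space of dimension $2^n$. For $2\leq p\leq4$, we write $E(n,p)$ for $H_n$ with the $L_p$ norm, and $\delta=1/2-1/p$.

Consider the following functions on $\Z_3$, listed by their values at $0,1,2$:
\[
 v=\tfrac1{\sqrt2}\,(2,-1,-1),\qquad x=\sqrt{\tfrac32}\,(0,1,-1).
\]
They are unit vectors of $H_1$. For $t\in G_n$, define unit vectors of $H_n$ by
\[
 v_t(s)=\prod_{k=1}^nv(s_k-t_k),\qquad x_t(s)=\prod_{k=1}^nx(s_k-t_k).
\]
When $n=1$, each of the families $(v_t)$ and $(x_t)$ consists of three unit vectors of the plane $H_1$ with mutual inner products $-1/2$. A direct calculation gives $f(s)=\sqrt2\ip f{v_s}$ for $f\in H_1$, and $\E_t[x_tx_t^*]=I_{H_1}/2$. Taking tensor products, we obtain
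\begin{equation}\label{eq:frames}
 f(s)=2^{n/2}\ip f{v_s}\quad(f\in H_n),\qquad \E_t[x_tx_t^*]=2^{-n}I_{H_n}.
\end{equation}
The function $|x_t|$ equals $(3/2)^{n/2}$ on a set of measure $(2/3)^n$ and vanishes elsewhere. Hence
\begin{equation}\label{eq:peak}
 \norm{x_t}_p=(3/2)^{n\delta}.
\end{equation}

The space $H_n$ also has a uniformly bounded orthonormal basis. Over $\C$ it is spanned by the characters $e^{2\pi i\,\xi\cdot s/3}$ with $\xi\in\{-1,1\}^n$. Therefore, over either field, the functions
\[
 \sqrt2\cos(2\pi\,\xi\cdot s/3),\qquad\sqrt2\sin(2\pi\,\xi\cdot s/3)
 \qquad(\xi\in\{-1,1\}^n,\ \xi_1=1)
\]
form an orthonormal basis $(\varphi_k)_{k=1}^{2^n}$ of $H_n$ with $\norm{\varphi_k}_\infty\leq\sqrt2$. Comparison with this basis shows that an operator into a nearly Hilbertian space cannot preserve the large norms in \eqref{eq:peak}.

\begin{lemma}\label{lem:second}
For every Banach space $W$ and every operator $V\colon E(n,p)\to W$,
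\[
 \bigl(\E_t\norm{Vx_t}^2\bigr)^{1/2}\leq\sqrt2\,h_{3^n}(W)\norm V.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frames}, the $3^n\times2^n$ matrix $a_{tk}=(2/3)^{n/2}\ip{x_t}{\varphi_k}$ has orthonormal columns. Since $\sum_ka_{tk}V\varphi_k=(2/3)^{n/2}Vx_t$, we get
\[
 2^n\,\E_t\norm{Vx_t}^2=\sum_t\Bigl\|\sum_ka_{tk}V\varphi_k\Bigr\|^2
 \leq h_{3^n}(W)^2\sum_k\norm{V\varphi_k}^2
 \leq2^n\cdot2\,h_{3^n}(W)^2\norm V^2.\qedhere
\]
\end{proof}

\subsection{A fourth-moment estimate}
The identity operator gives $\norm{x_t}_4^4=(27/8)^{n/3}$. For a bounded random sum of rank-one operators, the fourth moment is exponentially smaller, however many terms the sum has.

\begin{lemma}\label{lem:fourth}
Let $(A_i)$ be a finite family of operators of rank at most one on $H_n$. Suppose that $T_\eps=\sum_i\eps_iA_i$ has norm at most $K$ on $H_n$ for every choice of signs. Then
\[
 \E_{\eps,t}\norm{T_\eps x_t}_4^4\leq3K^4(25/8)^{n/3}.
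\]
\end{lemma}

\begin{proof}
Put $\sigma(s,t)=\sum_i|(A_ix_t)(s)|^2$. By \eqref{eq:khintchine}, it suffices to prove that
\begin{equation}\label{eq:sigma}
 \E_{s,t}[\sigma(s,t)^2]\leq K^4(25/8)^{n/3}.
\end{equation}
We shall write $\sigma$ as the kernel of a product of three operators.

Define $\Phi\colon S_2(H_n)\to S_2(H_n)$ by
\[
 \Phi(B)=\E_\eps[T_\eps BT_\eps^*]=\sum_iA_iBA_i^*.
\]
The first formula shows that $\Phi$ has operator norm at most $K^2$. In the second, each map $B\mapsto A_iBA_i^*$ has rank at most one and norm $\norm{A_i}_{S_2}^2$. Thus
\[
 \norm\Phi_{S_1}\leq\sum_i\norm{A_i}_{S_2}^2=\E_\eps\norm{T_\eps}_{S_2}^2\leq2^nK^2,
\]
and consequently
\begin{equation}\label{eq:Phi}
 \norm\Phi_{S_6}^6\leq\norm\Phi^5\norm\Phi_{S_1}\leq2^nK^{12}.
\end{equation}

Next define $\Gamma_v,\Gamma_x\colon L_2(G_n)\to S_2(H_n)$ by
\[
 \Gamma_vf=2^{n/2}\,\E_s[f(s)\,v_sv_s^*],\qquad
 \Gamma_xf=2^{n/2}\,\E_t[f(t)\,x_tx_t^*].
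\]
Then $(\Gamma_v^*B)(s)=2^{n/2}\ip{Bv_s}{v_s}$, and similarly for $\Gamma_x$. With respect to the probability measure on $G_n$, the operators $\Gamma_v^*\Gamma_v$ and $\Gamma_x^*\Gamma_x$ have the common kernel $2^n|\ip{v_s}{v_t}|^2=2^n|\ip{x_s}{x_t}|^2$. Each is therefore the $n$th tensor power of the matrix
\[
 \frac16\begin{pmatrix}4&1&1\\1&4&1\\1&1&4\end{pmatrix},
\]
whose eigenvalues are $1,\frac12,\frac12$. It follows that
\begin{equation}\label{eq:Gamma}
 \norm{\Gamma_v}_{S_6}^6=\norm{\Gamma_x}_{S_6}^6=\bigl(1+\tfrac18+\tfrac18\bigr)^n=(5/4)^n.
\end{equation}

By \eqref{eq:frames}, the kernel of $\Gamma_v^*\Phi\Gamma_x$ is
\[
 2^n\ip{\Phi(x_tx_t^*)v_s}{v_s}=2^n\sum_i|\ip{A_ix_t}{v_s}|^2=\sigma(s,t).
\]
The $S_2$ norm of an operator on $L_2(G_n)$ is the $L_2$ norm of its kernel. Hence \eqref{eq:holder}, \eqref{eq:Phi} and \eqref{eq:Gamma} give
\[
 \E_{s,t}[\sigma(s,t)^2]=\norm{\Gamma_v^*\Phi\Gamma_x}_{S_2}^2
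 \leq\Bigl((5/4)^n\cdot2^nK^{12}\cdot(5/4)^n\Bigr)^{1/3}=K^4(25/8)^{n/3},
\]
which is \eqref{eq:sigma}.
\end{proof}

\subsection{An obstruction for arbitrary bases}
The two moment estimates now give a lower bound for the unconditional constant of $E(n,p)\oplus_2W$.

\begin{theorem}\label{thm:obstruction}
Let $2\leq p\leq4$ and $\delta=1/2-1/p$, and let $W$ be a finite-dimensional Banach space. If $E(n,p)\oplus_2W$ has a $C$-unconditional basis, then
\[
 \frac1{\sqrt2\,C^2}\leq3^{4n\delta^2}(25/27)^{n\delta/3}+(2/3)^{n\delta}\,h_{3^n}(W).
\]
\end{theorem}

\begin{proof}
Write $E=E(n,p)$. Let $M_\eps$ be the operator that multiplies the $i$th basis vector by $\eps_i$, and write
\[
 M_\eps(f,0)=(T_\eps f,V_\eps f)\qquad(f\in E).
\]
Both $T_\eps\colon E\to E$ and $V_\eps\colon E\to W$ have norm at most $C$. Since $M_\eps^2=I$, \eqref{eq:peak} gives
\begin{equation}\label{eq:involution}
 (3/2)^{n\delta}=\norm{x_t}_p\leq C\norm{M_\eps(x_t,0)}
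 \leq C\bigl(\norm{T_\eps x_t}_p+\norm{V_\eps x_t}\bigr).
\end{equation}
We average over $\eps$ and $t$. By Lemma~\ref{lem:second},
\begin{equation}\label{eq:W-part}
 \E_{\eps,t}\norm{V_\eps x_t}\leq\sqrt2\,C\,h_{3^n}(W).
\end{equation}

For the other term, put $Y(\eps,t,s)=(T_\eps x_t)(s)$. As a map from $E$ into $L_2(G_n)$, the operator $T_\eps$ has norm at most $C$, and $h_{3^n}(L_2(G_n))\leq1$. So Lemma~\ref{lem:second} gives
\[
 \E|Y|^2\leq2C^2.
\]
Moreover, $T_\eps=\sum_i\eps_iA_i$, where $A_i$ is the compression to $E$ of the $i$th rank-one coordinate projection. By \eqref{eq:compare}, the norm of $T_\eps$ on $H_n$ is at most $3^{n\delta}C$. So Lemma~\ref{lem:fourth} gives
\[
 \E|Y|^4\leq3\cdot3^{4n\delta}C^4(25/8)^{n/3}.
\]
Since $1/p=(1-4\delta)/2+4\delta/4$, Jensen's and H\"older's inequalities yield
\begin{equation}\label{eq:E-part}
 \begin{split}
 \E_{\eps,t}\norm{T_\eps x_t}_p\leq(\E|Y|^p)^{1/p}
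 &\leq(\E|Y|^2)^{(1-4\delta)/2}\,(\E|Y|^4)^{\delta}\\
 &\leq\sqrt2\,C\,(3/4)^\delta\,3^{4n\delta^2}(25/8)^{n\delta/3}.
 \end{split}
\end{equation}
Insert \eqref{eq:W-part} and \eqref{eq:E-part} into the average of \eqref{eq:involution}, discard the factor $(3/4)^\delta$, and divide by $\sqrt2\,C^2(3/2)^{n\delta}=\sqrt2\,C^2(27/8)^{n\delta/3}$.
\end{proof}

\subsection{Choosing the finite-dimensional parameters}
Theorem~\ref{thm:obstruction} is useful when $n\delta$ is large. This is compatible with good complementation because, in one variable, the norm of $Q$ differs from one only to second order in $\delta$. For $Q$ this can be read off from Franchetti's sharp bound for the centring operator \cite{Franchetti}; see also \cite{SS}. We give a direct argument.

\begin{lemma}\label{lem:projection}
If $\pi$ is an orthogonal projection on $L_2(\Z_3)$ and $2\leq r\leq3$, then $\norm\pi_{r\to r}\leq e^{3(r-2)^2}$.
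\end{lemma}

\begin{proof}
Put $\eta=r-2$ and $\psi(a)=a^r-\frac r2a^2$. For $0<a\leq1$,
\[
 |\psi'(a)|=ra(1-a^\eta)\leq r\eta\,a\log(1/a)\leq r\eta.
\]
Let $f\in\K^3$ satisfy $\sum_k|f_k|^2=1$. Put $g=\pi f$, and let $d$ be the Euclidean length of $f-g$. Then $\sum_k|g_k|^2=1-d^2$ and $\sum_k|f_k-g_k|\leq\sqrt3\,d$. All coordinates of $f$ and $g$ have modulus at most one, so
\[
 \sum_k|g_k|^r-\sum_k|f_k|^r
 =-\frac r2d^2+\sum_k\bigl(\psi(|g_k|)-\psi(|f_k|)\bigr)
 \leq-\frac r2d^2+\sqrt3\,r\eta d\leq\frac32r\eta^2.
\]
As $\sum_k|f_k|^r\geq3^{1-r/2}\geq1/2$, we conclude that $\norm\pi_{r\to r}^r\leq1+3r\eta^2\leq e^{3r\eta^2}$.
\end{proof}

For $n\geq6^6$, define $p(n)\in(2,3]$ and $E_n$ by
\[
 \frac1{p(n)}=\frac12-n^{-2/3},\qquad E_n=E(n,p(n)).
\]

\begin{proposition}\label{prop:finite}
There are numbers $\Lambda_n\to\infty$ such that the following hold for $n\geq6^6$.
\begin{resultparts}
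\item\label{it:complemented} On $L_{p(n)}(G_n)$, both $Q_n$ and $I-Q_n$ have norm at most $22^{6n^{-1/6}}$.
\item\label{it:large} If $W$ is finite-dimensional and $h_{3^n}(W)\leq3^{n^{1/6}}$, then $u(E_n\oplus_2W)\geq\Lambda_n$.
\end{resultparts}
\end{proposition}

\begin{proof}
For \ref{it:complemented}, the matrices are real, so it is enough to treat complex scalars. Put $r=2+n^{-1/2}$. Applying Lemma~\ref{lem:projection} in one variable at a time, by Fubini's theorem, we see that
\begin{equation}\label{eq:tensor}
 \norm{\pi_1\otimes\dots\otimes\pi_n}_{r\to r}\leq e^{3n(r-2)^2}=e^3
\end{equation}
for all orthogonal projections $\pi_1,\dots,\pi_n$ on $L_2(\Z_3)$. Thus $Q_n$ and $I-Q_n$ have norm at most $1+e^3<22$ on $L_r(G_n)$. We have $1/p(n)=(1-\theta)/2+\theta/r$ with $\theta=2rn^{-1/6}\leq6n^{-1/6}\leq1$. By the Riesz--Thorin theorem, every nonzero orthogonal projection $\Pi$ on $L_2(G_n)$ satisfies
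\begin{equation}\label{eq:interpolation}
 \norm\Pi_{p(n)\to p(n)}\leq\norm\Pi_{r\to r}^{\theta}\leq\norm\Pi_{r\to r}^{6n^{-1/6}}.
\end{equation}
This proves \ref{it:complemented}.

For \ref{it:large}, we have $n\delta=n^{1/3}$ and $4n\delta^2=4n^{-1/3}\leq1$. By Theorem~\ref{thm:obstruction}, we may define $\Lambda_n>0$ by
\[
 \Lambda_n^{-2}=\sqrt2\,\Bigl(3\,(25/27)^{n^{1/3}/3}+(2/3)^{n^{1/3}}\,3^{n^{1/6}}\Bigr),
\]
and the right-hand side tends to zero.
\end{proof}

\subsection{An \texorpdfstring{$\ell_2$}{l2}-sum without DPR-lust}\label{sec:sum}
Given $\rho>0$, fix an integer $n_1\geq6^6$ with $22^{6n_1^{-1/6}}<1+\rho$, and put
\[
 n_{j+1}=n_j^2,\qquad p_j=p(n_j),\qquad N_j=3^{n_j},\qquad X_j=L_{p_j}(G_{n_j}).
\]
Then $p_j\downarrow2$, and $X_j$ is isometric to $\ell_{p_j}^{N_j}$. Let $X=(\bigoplus_jX_j)_2$. Let $P$ be the projection on $X$ that acts on $X_j$ as $Q_{n_j}$ when $j$ is odd and as $I-Q_{n_j}$ when $j$ is even. By Proposition~\ref{prop:finite}\ref{it:complemented},
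\begin{equation}\label{eq:norms}
 \max\{\norm P,\norm{I-P}\}\leq22^{6n_1^{-1/6}}<1+\rho.
\end{equation}

From now on, $Z$ denotes either $P(X)$ or $(I-P)(X)$. In both cases $Z=(\bigoplus_jZ_j)_2$ with $Z_j\subseteq X_j$, and the set $J=\{j:Z_j=E_{n_j}\}$ is infinite. For $j\in J$, write
\[
 Z=E_{n_j}\oplus_2W_j,\qquad W_j=\Bigl(\bigoplus_{i\neq j}Z_i\Bigr)_2.
\]
We apply Lemma~\ref{lem:hilbert}\ref{it:h-Lp} to the other summands. If $i<j$, then $h_{N_j}(X_i)\leq3^{n_i^{1/3}}\leq3^{n_j^{1/6}}$. If $i>j$, then $h_{N_j}(X_i)\leq3^{n_jn_i^{-2/3}}\leq3$. By Lemma~\ref{lem:hilbert}\ref{it:h-formal},
\begin{equation}\label{eq:rest}
 h_{N_j}(W_j^*)=h_{N_j}(W_j)\leq3^{n_j^{1/6}}.
\end{equation}

\begin{theorem}\label{thm:no-dpr}
If $j\in J$ and $F$ is a finite-dimensional space with $E_{n_j}\subseteq F\subseteq Z$, then $u(F)\geq\Lambda_{n_j}$. In particular, $\DPR(Z)=\infty$.
\end{theorem}

\begin{proof}
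Since $F$ contains $E_{n_j}$, it equals $E_{n_j}\oplus_2(F\cap W_j)$. By \eqref{eq:rest}, Proposition~\ref{prop:finite}\ref{it:large} applies with $W=F\cap W_j$. Now let $j\to\infty$ in $J$.
\end{proof}

\section{Local unconditional structure and Banach lattices}\label{sec:lattices}

\subsection{Separation of GL-lust and DPR-lust}
The following facts are well known; see \cite{GL}. We include the short perturbation argument.

\begin{lemma}\label{lem:gl}
Let $Y$ be a Banach space with a $C$-unconditional basis.
\begin{resultparts}
\item\label{it:gl} If $C=1$, and operators $A\colon Y_0\to Y$ and $B\colon Y\to Y_0$ satisfy $BA=I_{Y_0}$, then $\GL(Y_0)\leq\norm A\norm B$.
\item\label{it:dpr} The space $Y$ has DPR-lust.
\end{resultparts}
\end{lemma}

\begin{proof}
Let $(S_m)$ be the initial projections of the basis. Let $V\subseteq Y_0$ be finite-dimensional, and let $\Pi$ be a bounded projection of $Y_0$ onto $V$. The operators
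\[
 L_m=I_{Y_0}+(BS_mA-I_{Y_0})\Pi
\]
converge to the identity in norm and agree with $BS_mA$ on $V$. For large $m$, the inclusion of $V$ therefore factors as $(L_m^{-1}B)(S_mA)$ through $S_m(Y)$. Letting $m\to\infty$ proves \ref{it:gl}. For \ref{it:dpr}, take $Y_0=Y$ and $A=B=I_Y$. Then $V$ lies in $L_m^{-1}S_m(Y)$, which has a $C\norm{L_m}\norm{L_m^{-1}}$-unconditional basis.
\end{proof}

\subsection{Duality}
Because $h_m$ is self-dual, the dual space needs no new estimate.

\begin{proposition}\label{prop:dual}
We have $\DPR(Z^*)=\infty$.
\end{proposition}

\begin{proof}
Let $j\in J$, so that $Z^*=E_{n_j}^*\oplus_2W_j^*$. A finite-dimensional space $F$ with $E_{n_j}^*\subseteq F\subseteq Z^*$ has the form $E_{n_j}^*\oplus_2W$ with $W\subseteq W_j^*$. Hence $F^*=E_{n_j}\oplus_2W^*$. Lemma~\ref{lem:hilbert}\ref{it:h-formal} and \eqref{eq:rest} give
\[
 h_{N_j}(W^*)=h_{N_j}(W)\leq3^{n_j^{1/6}}.
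\]
By Proposition~\ref{prop:finite}\ref{it:large}, $u(F)=u(F^*)\geq\Lambda_{n_j}$, and this is unbounded for $j\in J$.
\end{proof}

\subsection{Two complementary summands without lattice structures}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X_\rho=X$ and $P_\rho=P$ from Section~\ref{sec:sum}. The coordinate vectors form $1$-unconditional bases of $X$ and $X^*$. The spaces $\ell_p^N$ with $2\leq p\leq3$ have a common modulus of uniform convexity \cite{Clarkson}, and an $\ell_2$-sum of spaces with a common modulus is uniformly convex \cite{Day}. Thus $X$ is separable and superreflexive.

Let $R\in\{P,I-P\}$ and $Z=R(X)$. We have $\norm R<1+\rho$ by \eqref{eq:norms}. Let $\iota\colon Z\to X$ be the inclusion, and regard $R$ as a map onto $Z$. Then $R\iota=I_Z$ and $\iota^*R^*=I_{Z^*}$, so Lemma~\ref{lem:gl}\ref{it:gl} bounds both $\GL(Z)$ and $\GL(Z^*)$ by $\norm R$. The DPR constants are infinite by Theorem~\ref{thm:no-dpr} and Proposition~\ref{prop:dual}.
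\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
The spaces $P(X)$, $(I-P)(X)$ and their duals fail DPR-lust. By Lemma~\ref{lem:gl}\ref{it:dpr}, none of them has an unconditional basis. Over $\R$, none is isomorphic to a Banach lattice, because lattices have DPR-lust. On the other hand, $X=P(X)\oplus(I-P)(X)$ has a $1$-unconditional basis, and over $\R$ it is a separable Banach lattice in the coordinate order.
\end{proof}

\section{Geometric properties of the examples}\label{sec:geometry}

The four spaces in Theorem~\ref{thm:A} are $\ell_2$-sums of finite-dimensional spaces. They therefore have contractive unconditional finite-dimensional decompositions and the metric approximation property. The examples in \cite[Section~5]{Acuaviva} also have bases, which are obtained there from estimates for Fourier partial sums. For the present examples, Lemma~\ref{lem:projection} is enough.

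\begin{corollary}
Each of $P(X)$, $(I-P)(X)$ and their duals has a Schauder basis whose initial projections have norms tending to one.
\end{corollary}

\begin{proof}
The functions $e_0=1$, $e_1=v$, $e_2=x$ form an orthonormal basis of $L_2(\Z_3)$. Let $\pi_c$ be the orthogonal projection onto the span of $e_c$. Order the tensors $e_{a_1}\otimes\dots\otimes e_{a_n}$ lexicographically. The projection onto the span of those that precede the tensor with index $a$ is
\[
 \sum_{k=1}^n\pi_{a_1}\otimes\dots\otimes\pi_{a_{k-1}}\otimes
 \Bigl(\sum_{c<a_k}\pi_c\Bigr)\otimes I\otimes\dots\otimes I.
\]
By \eqref{eq:tensor} and \eqref{eq:interpolation}, its norm on $L_{p(n)}(G_n)$ is at most $(e^3n)^{6n^{-1/6}}$, which tends to one. The range and the kernel of $Q_n$ are spanned by subsequences of this basis. Hence the spaces $Z_j$ have bases with constants tending to one, and listing these in block order gives the required basis of $Z$. Since $Z$ is reflexive, the coordinate functionals form a basis of $Z^*$, and its initial projections have the same norms.
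\end{proof}

\medskip
\noindent\textbf{AI statement.} This paper was written by Claude, an AI system. The Lean formalisation that accompanies \cite{Acuaviva} does not cover the proofs given here.

\end{document}
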